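\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\opv}{{\rm opt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\title{Scheduling with Non-Renewable Resources:\\ A Simple PTAS for Zero Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Jobs of negligible length compete for a single non-renewable resource that is delivered in known amounts at known times, and their total weighted completion time is to be minimized.
  B\'erczi, Kir\'aly and Omlor proved that this problem, $1|rm=1,p_j=0|\sum C_jw_j$, has a polynomial-time approximation scheme (PTAS).

  We give a short, self-contained proof of their theorem.
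  After rounding the weights, we merge jobs of equal weight in pairs until every weight occurs a bounded number of times.
  Then only linearly many job sets need to be considered, and a shortest path computation finds the schedule.
  The degree of the polynomial in the running time does not depend on the accuracy.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When jobs use up material or money, a schedule has to respect the deliveries of this resource as well as the capacity of the machine.
If the jobs are short compared to the gaps between deliveries, then it only remains to decide which jobs have to wait for which delivery.
In the three-field notation of Graham et al.~\cite{graham}, as extended by Grigoriev et al.~\cite{grigoriev}, the problem of minimizing the total weighted completion time in this situation is written as $1|rm=1,p_j=0|\sum C_jw_j$.
With two deliveries it is the knapsack problem in covering form.
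In general, one has to solve many knapsack problems at once, in such a way that the solutions are nested.

\paragraph{Previous work}
The study of non-renewable resources in scheduling goes back to Carlier~\cite{carlier} and Slowinski~\cite{slowinski}.
For the total weighted completion time and two resource arrival times, Kis~\cite{kis} found an FPTAS.
The PTAS for zero processing times and any number of arrival times is the main result of B\'erczi, Kir\'aly and Omlor~\cite{bko}.
Their proof first develops a PTAS for a constant number of arrival times.
It then rounds the arrival times, runs the first scheme on overlapping windows, and bounds the error by averaging over the positions of the windows.

The theorem can also be derived from the earlier efficient PTAS of Megow and Verschae~\cite{mv} for $1||\sum w_jf(C_j)$ with non-decreasing $f$.
To do so, use the resource requirements as processing times, and let $f(x)$ be the first time by which $x$ units of resource have arrived.
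Their scheme is a dynamic program over a small family of job sets.
To obtain the family, they introduce schedules in weight-space, stretch these schedules, distinguish light and heavy jobs, arrange the light jobs by a preemptive version of Smith's rule, and confine each job between a release weight and a deadline weight, adapting techniques of Afrati et al.~\cite{afrati}.
For the related maximization problem, incremental knapsack, Aouad and Segev~\cite{as} gave a PTAS that combines a dynamic program over rounded count vectors with a decomposition of the time horizon.

\paragraph{Our results}
We give a new proof of the following theorem.
The first statement is the theorem of \cite{bko}.
The second one says that the scheme is efficient, as is the scheme of \cite{mv}.

\begin{restatable}{theorem}{thmptas}
\label{thm:ptas}
The problem $1|rm=1,p_j=0|\sum C_jw_j$ admits a PTAS.
For $0<\varepsilon\leq 1$, a $(1+\varepsilon)$-approximate schedule can be found in time $2^{\mathcal{O}(\varepsilon^{-3}\log(2/\varepsilon))}$ times a fixed polynomial in the input length.
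\end{restatable}

The proof consists of one exchange argument and one geometric series, and it relies on no outside result.
It leaves the arrival times untouched and has no subroutine for few arrival times.
It also needs no averaging, no fractional schedules, and no comparison of weight-to-requirement ratios.

Several ingredients are borrowed.
Rounding the weights and running a dynamic program over few sets of unfinished jobs is the plan of Megow and Verschae~\cite{mv}.
The exchange that takes equally heavy items in sorted order is standard, and is used for nested solutions in~\cite{as}.
Replacing two items of equal weight by one of double weight is familiar from knapsack algorithms~\cite{lawler}, and doing so along a sorted list is the packaging step of the package-merge algorithm of Larmore and Hirschberg~\cite{lh}.
What we add is the observation that if the beginning of each list is left unmerged, then a single merged instance serves all sets of a nested solution, each with a small relative error.
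This takes the place of the structural analysis in the earlier proofs.

\paragraph{Organization}
Section~\ref{sec:preliminaries} describes schedules as chains of job sets.
Section~\ref{sec:problem} contains the algorithm and the proof of Theorem~\ref{thm:ptas}, followed by a remark on the running time.

\section{Preliminaries}
\label{sec:preliminaries}

An instance has a set $J$ of $n$ \textbf{jobs}, where job $j$ has \textbf{weight} $w_j$ and \textbf{requirement} $a_j$.
It also has \textbf{arrival times} $0=t_1<\dots<t_q$, and $b_i$ units of resource are delivered at $t_i$.
All data are non-negative rationals; since $b_1=0$ is allowed, $t_1=0$ is no restriction.
For $S\subseteq J$ we write $w(S)=\sum_{j\in S}w_j$ and $a(S)=\sum_{j\in S}a_j$.
We suppose that $a(J)\leq\sum_i b_i$, as otherwise there is no feasible schedule, and that $q\geq2$, as otherwise the problem is trivial.
Jobs of weight $0$ can be processed last at no cost, so we delete them and assume that all weights are positive.

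As jobs take no time, nothing is gained by processing a job between arrival times or after $t_q$.
A schedule is therefore described by a \textbf{chain}
\[
  J\supseteq S_2\supseteq S_3\supseteq\dots\supseteq S_q,
\]
where $S_i$ consists of the jobs processed at time $t_i$ or later.
Conversely, a chain tells us to process job $j$ at the largest $t_i$ with $j\in S_i$, and at time $0$ if $j\notin S_2$.
The jobs outside $S_i$ must be served from the first $i-1$ deliveries, so the chain is \textbf{feasible} if and only if
\begin{equation}\label{eq:feasible}
  a(S_i)\geq B_i:=a(J)-\sum_{k<i}b_k \qquad (i=2,\dots,q).
\end{equation}
Its \textbf{cost} is
\begin{equation}\label{eq:cost}
  \sum_{j\in J}C_jw_j=\sum_{i=2}^q (t_i-t_{i-1})\,w(S_i).
\end{equation}
Hence we may modify a feasible chain in any way that keeps the sets nested and decreases no $a(S_i)$.
If every $w(S_i)$ grows by a factor of at most $\alpha$, then so does the cost.

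\section{The problem \texorpdfstring{$1|rm=1,p_j=0|\sum C_jw_j$}{1|rm=1,pj=0|sum Cjwj}}
\label{sec:problem}

\subsection{PTAS for arbitrary \texorpdfstring{$q$}{q}}
\label{sec:ptas}

Suppose that the weights lie on a geometric scale and that each of them occurs a bounded number of times.
Then all the jobs that are much lighter than a given job are negligible even together, and they can be added to any set that contains this job.
So in each set of the chain, only boundedly many jobs require a decision.
The algorithm brings about this situation by merging jobs.

Let $d=\lceil 8/\varepsilon\rceil\geq 8$.
We use weights from the set
\[
  \Omega=\{c\cdot 2^e:\ c\in\{d,d+1,\dots,2d-1\},\ e\in\mathbb{Z}\}.
\]
Twice a member of $\Omega$ is again a member, and the ratio of consecutive members is at most $1+1/d$.
Every interval $(x/2,x]$ with $x>0$ contains $d$ members, one for each $c$.
Consequently,
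\begin{equation}\label{eq:sum}
  \sum_{\omega\in\Omega,\ \omega\leq x}\omega\ \leq\ d\left(x+\frac x2+\frac x4+\dots\right)=2dx \qquad\text{for all } x\geq 0.
\end{equation}
Call a set of jobs \textbf{closed} if, together with any job $j$, it contains all jobs of weight at most $w_j/d^4$.

\begin{algorithm}[h!]
  \caption{Merging algorithm for $1|rm=1,p_j=0|\sum C_jw_j$.}\label{alg:ptas}
  \begin{algorithmic}[1]
    \Statex \textbf{Input:} An instance with positive weights, and the parameter $d$.
    \Statex \textbf{Output:} A feasible chain.
    \State Round each weight up to the nearest member of $\Omega$. \label{st:round}
    \While{some weight is shared by more than $d^2$ jobs} \label{st:outer}
      \State Let $\omega$ be the smallest such weight.
      \State Let $L$ be the list of the jobs of weight $\omega$, in non-increasing order of requirement.
      \While{$L$ has more than $d^2$ jobs}
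        \State Remove the last two jobs $j,k$ from $L$.
        \State Merge them into one job of weight $2\omega$ and requirement $a_j+a_k$.
      \EndWhile
    \EndWhile
    \State Find a cheapest feasible chain among those that consist of closed sets. \label{st:dp}
    \State \textbf{return} this chain, with all merges undone.
  \end{algorithmic}
\end{algorithm}

\thmptas*
\begin{proof}
We analyze Algorithm~\ref{alg:ptas}.
Let $\mathcal{I}$ be the instance after Step~\ref{st:round}, and let $\mathcal{I}'$ be the instance on which Step~\ref{st:dp} is performed.
In the claims below, $w$ refers to the weights of these instances.

An iteration of the loop in Step~\ref{st:outer} is called a \textbf{round}.
The round for $\omega$ leaves at most $d^2$ jobs of weight $\omega$ and creates only heavier jobs, so there is at most one round for each $\omega\in\Omega$.
Every merge reduces the number of jobs, so there are fewer than $n$ merges.
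In $\mathcal{I}'$, all weights belong to $\Omega$, and each of them occurs at most $d^2$ times.
The numbers $B_i$ are not affected by merging.

\begin{claim}\label{cl:merge}
For every feasible chain $(S_i)$ of $\mathcal{I}$, there is a feasible chain $(S'_i)$ of $\mathcal{I}'$ such that $(1-2/d)\,w(S'_i)\leq w(S_i)$ for all $i$.
\end{claim}
\begin{proof}
We update the chain in each round, and let $(S'_i)$ be the final result.
Consider the round for $\omega$, and let $j_1,\dots,j_m$ be its initial list $L$.
If the $i$th set currently contains $r_i$ of these jobs, replace them by $j_1,\dots,j_{r_i}$.
This preserves the weight of the set and does not decrease its requirement.
The sets remain nested because $r_2\geq\dots\geq r_q$.
Next, whenever a set contains exactly one job of a pair that is merged in this round, add the other job to it.
This also preserves nestedness and feasibility.
No pair is split any more, so we have a feasible chain of the instance that results from the round.

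Each pair consists of consecutive jobs of the list, and the first $d^2-1$ jobs are not merged.
Therefore the only job that can be added to the $i$th set is $j_{r_i+1}$, and this happens only if $r_i\geq d^2$.
In that case $d^2\omega\leq w(S'_i)$, since the weight of the $i$th set never decreases.
In other words, the round adds weight at most $\omega$ to the $i$th set, and it adds nothing unless $\omega\leq w(S'_i)/d^2$.
Summing over the rounds and using \eqref{eq:sum},
\[
  w(S'_i)-w(S_i)\ \leq\ 2d\cdot\frac{w(S'_i)}{d^2}\ =\ \frac2d\,w(S'_i). \qedhere
\]
\end{proof}

\begin{claim}\label{cl:close}
For every feasible chain $(S'_i)$ of $\mathcal{I}'$, there is a feasible chain $(S''_i)$ of closed sets of $\mathcal{I}'$ such that $w(S''_i)\leq(1+2/d)\,w(S'_i)$ for all $i$.
\end{claim}
\begin{proof}
Let $h_i$ be the largest weight in $S'_i$, with $h_i=0$ if $S'_i$ is empty.
Obtain $S''_i$ by adding to $S'_i$ all jobs of weight at most $h_i/d^4$.
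These sets are closed, they satisfy \eqref{eq:feasible}, and they are nested because $h_2\geq\dots\geq h_q$.
As each weight occurs at most $d^2$ times, \eqref{eq:sum} shows that the added weight is at most $d^2\cdot 2d\cdot h_i/d^4=2h_i/d\leq 2w(S'_i)/d$.
\end{proof}

Let $\opv$ be the optimum of the original instance.
The optimum of $\mathcal{I}$ is at most $(1+1/d)\,\opv$.
By the two claims and \eqref{eq:cost}, Step~\ref{st:dp} finds a feasible chain of cost at most
\[
  \frac{(1+1/d)(1+2/d)}{1-2/d}\,\opv
  =\left(1+\frac{5d+2}{d(d-2)}\right)\opv
  \leq\left(1+\frac8d\right)\opv\leq(1+\varepsilon)\,\opv.
\]
Undoing the merges changes neither the weight nor the requirement of any set, and restoring the original weights cannot increase the cost.

It remains to implement Step~\ref{st:dp}.
A non-empty closed set of $\mathcal{I}'$ is determined by its largest weight $h$, which has at most $n$ possible values, and by its jobs of weight in $(h/d^4,h]$.
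This range is covered by $\lceil4\log_2 d\rceil$ intervals of the form $(x/2,x]$, and each of these contains the weights of at most $d\cdot d^2$ jobs.
So there are at most
\[
  N=1+n\cdot 2^{d^3\lceil 4\log_2 d\rceil}
\]
closed sets, and we can list them.
Form a digraph with layers $2,\dots,q$.
Layer $i$ has a node of cost $(t_i-t_{i-1})\,w(S)$ for each closed set $S$ with $a(S)\geq B_i$, and an arc leads from $S$ in layer $i$ to $T$ in layer $i+1$ whenever $S\supseteq T$.
By \eqref{eq:feasible} and \eqref{eq:cost}, the paths from the first layer to the last one are exactly the feasible chains of closed sets, with the same costs.
Building this acyclic digraph and finding a cheapest such path takes $\mathcal{O}(qnN^2)$ arithmetic operations on numbers of polynomial length.
This gives the stated running time.
\end{proof}

\subsection{A remark on the running time}
\label{sec:faster}

The dependence on $\varepsilon$ can be improved with no further loss in the ratio.
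For each weight of $\mathcal{I}'$, fix a list of its jobs in non-increasing order of requirement, and apply the replacement from the beginning of the proof of Claim~\ref{cl:merge} to the chain $(S''_i)$.
The chain remains feasible and keeps its cost.
Its sets remain closed, since closedness depends only on how many jobs of each weight a set contains.
Thus Step~\ref{st:dp} may be restricted to closed sets that meet every list in an initial segment.
A non-empty set of this kind is determined by $h$ and by at most $d\lceil4\log_2 d\rceil$ integers between $0$ and $d^2$.
Hence $N$ can be replaced by $1+n(d^2+1)^{d\lceil4\log_2 d\rceil}$, and the exponential factor in Theorem~\ref{thm:ptas} becomes $2^{\mathcal{O}(\varepsilon^{-1}\log^2(2/\varepsilon))}$.

\end{document}
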